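\documentclass[twocolumn,prl]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Lower Bounds on the Visibility of a Closed-Loop Aharonov-Bohm
Interferometer with a Detector}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive optimal lower bounds on the interference that survives
detection in a closed-loop Aharonov-Bohm interferometer. For a quantum
dot in a short loop, we treat an arbitrary detector of the dot charge
to all orders in tunneling. The visibility ${\cal V}$ is at least an
explicit function of the distinguishability acquired by the detector,
and this function is {\em increasing}. It reaches $1/7$ for perfect
detection when the dot is symmetric and the free arm is fully open.
For a loop of any length and any detector with $m$ states, including
one that records the path, we prove ${\cal V}\ge1/\cosh\Lambda$, where
$\Lambda$ is fixed by the eigenvalues of the round-trip transfer
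matrix. Equality can be attained for every $m$. We also extend the
first bound to Fermi seas probed by a quantum point contact, and show
that the detector does not break the phase rigidity of the short loop.
\end{abstract}

\maketitle

In a two-path interferometer, complementarity limits interference from
above. The visibility ${\cal V}$ and the path distinguishability
${\cal D}$ satisfy ${\cal V}^2+{\cal D}^2\le1$~\cite{duality}, and a
detector with two states is enough to remove the fringes. For
electrons, the loss of contrast was demonstrated in an open
Aharonov-Bohm (AB) ring, with a quantum dot (QD) in one arm and a
quantum point contact (QPC) sensing its charge~\cite{buks}.

A closed loop behaves differently, because the electron can go around
it. Joshi {\em et al.} noticed that multiple reflections preserve AB
oscillations in the presence of a spin flipper~\cite{joshi}. Khym and
Kang found, at leading order in tunneling through an off-resonant QD,
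that an oscillation remains under perfect charge
detection~\cite{khym}. An experiment then showed that the $h/2e$
harmonic resists a QPC much better than the $h/e$
harmonic~\cite{chang}. Calculations exist for phonons~\cite{phonons}
and for a weakly coupled detector dot~\cite{moldoveanu}. Exact current
formulas are known for Markovian monitoring~\cite{ferreira} and, in
terms of the Green's function of the QD, for an interacting dot in a
short loop~\cite{hks}. These works either specify the detector or leave
its effect to be computed. To our knowledge, it has remained open
whether a better detector could remove the oscillation and, if not, how
much of it must remain.

In this Letter, we answer these questions with two optimal
inequalities. The first, Eq.~(\ref{main1}), holds in the interferometer
of Ref.~\cite{khym} for charge detectors of any size and strength, on
or off resonance. It runs opposite to the two-path relation: the more
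the detector learns, the larger is the guaranteed visibility. The
second, Eq.~(\ref{main2}), holds for a loop of any length and a finite
detector coupled anywhere on it. It shows that even a path detector
leaves an oscillation.

We begin with spinless electrons and the Hamiltonian ($\hbar=1$)
\begin{align}
H={}&\sum_{\alpha k}\epsilon_k c^\dagger_{\alpha k}c_{\alpha k}
 +\epsilon_d n+(1-n)h_0+nh_1 \nonumber\\
&+\Big[We^{i\varphi}\sum_{kk'}c^\dagger_{Lk}c_{Rk'}
 +\sum_{\alpha k}V_\alpha d^\dagger c_{\alpha k}+{\rm h.c.}\Big].
\label{H}
\end{align}
Here $n=d^\dagger d$, $\varphi$ is the AB phase, and $W,V_L,V_R>0$. The
leads $\alpha=L,R$ have a flat, wide band with density of states
$\rho$. With $\Gamma_\alpha=\pi\rho V_\alpha^2$ we define
\begin{gather*}
x=\pi\rho W,\quad \tau=\frac{2x}{1+x^2},\quad
\Gamma=\frac{\Gamma_L+\Gamma_R}{1+x^2},\\
a=\frac{4\Gamma_L\Gamma_R}{(\Gamma_L+\Gamma_R)^2},\quad
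\kappa=x\sqrt a,\quad c=\cos\varphi .
\end{gather*}
The free arm alone has transmission $\tau^2$, and $a\le1$ measures the
symmetry of the QD.

The detector evolves with $h_0$ when the QD is empty and with $h_1$
when it is occupied. These operators are arbitrary. They need not
commute, may act on an infinite-dimensional space, and may depend on
time. We write $U_0(t)$ and $U_1(t)$ for their propagators. The initial
state $|\chi\rangle$ is also arbitrary, mixed states being included by
purification. We assume only that $h_0$, $h_1$ and $|\chi\rangle$ do
not depend on the flux.

The origin of the first bound is simple. To acquire information, the
detector needs the electron to visit the QD. A visiting electron can go
around the loop in either direction, and the two directions leave the
same charge record. Their interference enhances reflection at
$\varphi=0$ and $\pi$, as in the Altshuler-Aronov-Spivak
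effect~\cite{aas}. We will show that this signal has the same sign at
every energy, so that no detector can average it away.

To make this quantitative, we first consider a single electron, as in
Ref.~\cite{khym}. Let $\psi_{\rm in}(t)$ and $\psi_{\rm out}(t)$ be the
amplitudes arriving at and leaving the loop. They have two lead
components, each a vector in the detector space. Let $\psi_d(t)$ be the
amplitude on the QD, and $\bar\psi=(\psi_{\rm in}+\psi_{\rm out})/2$.
In the wide-band limit the Schr\"odinger equation reads
\begin{subequations}\label{eom}
\begin{align}
\psi_{\rm out}-\psi_{\rm in}&=-2iK\bar\psi-i\sqrt2\,v\,\psi_d ,\\
i\partial_t\psi_d&=(\epsilon_d+h_1)\psi_d+\sqrt2\,v^\dagger\bar\psi .
\end{align}
\end{subequations}
Here $v=(\sqrt{\Gamma_L},\sqrt{\Gamma_R})^T$, and $K$ is the
off-diagonal matrix with $K_{LR}=K_{RL}^*=xe^{i\varphi}$. An electron
with a normalized wave packet $w(t)$, sent in the lead superposition
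$u$, has $\psi_{\rm in}=u\,w(t)U_0(t)|\chi\rangle$.

Multiplying all amplitudes by $U_1^\dagger(t)$ removes $h_1$ from
Eq.~(\ref{eom}). The detector then appears only in the input
$u\,\Phi(t)$, where
\begin{equation}
\Phi(t)=w(t)\,U_1^\dagger(t)U_0(t)|\chi\rangle .
\end{equation}
Each Fourier component of $\Phi$, of energy $E=\epsilon_d+\Gamma\xi$,
is scattered by the detector-free matrix
$S=2[1+iK+ivv^\dagger/(\Gamma\xi)]^{-1}-1$. Since $K^2=x^2$, we have
$v^\dagger(1+iK)^{-1}v=\Gamma(1-i\kappa c)$, and rank-one inversion
gives
\begin{subequations}\label{S}
\begin{gather}
S=S_0\big[1+(s-1)bb^\dagger\big],\quad
s=\frac{\xi+\kappa c-i}{\xi+\kappa c+i},\\
S_{RL}=-i\,\frac{\tau\xi e^{-i\varphi}+\sqrt a}{\xi+\kappa c+i}.
\end{gather}
\end{subequations}
Here $S_0=(1-iK)(1+iK)^{-1}$, and $b=(1-iK)^{-1}v/\sqrt\Gamma$ is a
unit vector. Let $\mu$ be the power spectrum of $\Phi$ in the variable
$\xi$. It is a probability measure and does not depend on $\varphi$. By
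Parseval's theorem, the total transmission probability from $L$ to $R$
is exactly
\begin{subequations}\label{T}
\begin{gather}
T(\varphi)=\int d\mu(\xi)\,T_0(\xi,c),\\
T_0(\xi,c)=\frac{\tau^2\xi^2+a+2\tau\sqrt a\,\xi c}
{(\xi+\kappa c)^2+1}.
\end{gather}
\end{subequations}
The function $T_0$ is the known Fano line shape~\cite{hks}, and this
type of wide-band reduction is familiar from resonant tunneling with
phonons~\cite{wingreen}. Its use here is to turn a question about all
detectors into a question about all measures $\mu$.

We next measure what the detector learns. By Eq.~(\ref{S}), only the
mode $b$ feeds the QD. An electron in the orthogonal mode $b_\perp$
never enters it. In the frame of $U_0$, such an electron leaves the
detector in $\varrho_\perp=|\chi\rangle\langle\chi|$, while an electron
in $b$ leaves some state $\varrho_b$. Following Ref.~\cite{duality},
we define
\begin{equation}
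{\cal D}=\tfrac12{\rm Tr}\,|\varrho_b-\varrho_\perp| ,
\end{equation}
which we evaluate at $\varphi=\pi/2$, where the level shift $\kappa c$
vanishes. Perfect detection means ${\cal D}=1$. Any other input $u$
leaves a mixture of $\varrho_b$ and $\varrho_\perp$, because $S_0b$ and
$S_0b_\perp$ are orthogonal. Its record is therefore no more
distinguishable from $\varrho_\perp$.

With ${\cal V}=(\max T-\min T)/(\max T+\min T)$, our first result is
the following. {\em For $0<x\le1$, every detector and every wave packet
satisfy}
\begin{equation}
{\cal V}\ \ge\ \frac{gA_{\cal D}}
{2\tau^2(1-A_{\cal D})+(2a-g)A_{\cal D}},
\label{main1}
\end{equation}
{\em where}
\[
g=\frac{a\kappa^2}{1+\kappa^2},\qquad
A_{\cal D}=\frac{1-\sqrt{1-{\cal D}^2}}{2}.
\]
{\em The bound is optimal for all $x\le1$, $a$ and ${\cal D}$.} The
range $x\le1$ contains every value of $\tau^2$.

The proof compares both the record and the oscillation with the
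resonant weight
\[
A=\int\frac{d\mu(\xi)}{1+\xi^2}.
\]
For the input $b$, the final state of electron and detector, in the
frame of $U_0$, is $S_0b\;U_0^\dagger U_1(s\Phi)(t)$, where $s$
multiplies the Fourier components. Its overlap with the product state
$S_0b\,w(t)|\chi\rangle$ is $\lambda=\int s\,d\mu$, so that
${\rm Re}\,\lambda=1-2A$ at $c=0$. These two pure states have trace
distance $\sqrt{1-|\lambda|^2}$, which cannot grow when the electron is
traced out. Hence ${\cal D}^2\le1-(1-2A)^2$, and
\begin{equation}
A\ge A_{\cal D}.
\label{AD}
\end{equation}

For the oscillation, we put $y=\xi^2$ and find from Eq.~(\ref{T})
\begin{equation}
T_0(\xi,0)-\frac{T_0(\xi,1)+T_0(\xi,-1)}{2}
=\frac{\kappa^2}{1+y}\,\frac{P(y)}{Q(y)},
\label{PQ}
\end{equation}
with
\begin{align*}
P&=(\tau^2y+a)(1+\kappa^2-3y)+\frac{8y(1+y)}{1+x^2},\\
Q&=y^2+2(1-\kappa^2)y+(1+\kappa^2)^2>0 .
\end{align*}
We claim that $P\ge aQ/(1+\kappa^2)$, coefficient by coefficient. The
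constant terms are equal. The coefficient of $y^2$ in $P$ is
$4(2-x^2)/(1+x^2)^2\ge1\ge a$. The coefficient of $y$ is at least
\begin{align*}
\tau^2+\frac{8}{1+x^2}-3a
&=5-3a+\frac{(1-x^2)(3+5x^2)}{(1+x^2)^2}\\
&\ge2a .
\end{align*}
This proves the claim, so Eq.~(\ref{PQ}) is at least $g/(1+\xi^2)$.
Integration over $\mu$ gives
\begin{subequations}\label{gap}
\begin{gather}
T(\pi/2)-\frac{T(0)+T(\pi)}{2}\ \ge\ gA,\\
T(\pi/2)=\tau^2(1-A)+aA .
\end{gather}
\end{subequations}
Thus $\max T\ge T(\pi/2)$ and $\min T\le T(\pi/2)-gA$, and
\begin{equation}
{\cal V}\ge\frac{gA}{2\tau^2(1-A)+(2a-g)A}.
\label{VA}
\end{equation}
The right-hand side increases with $A$, so Eq.~(\ref{main1}) follows
from Eq.~(\ref{AD}).

To see that it is optimal, take a two-state detector with $h_0=0$,
$h_1={\rm diag}(0,\Omega)$ and $|\chi\rangle=(\sqrt A,\sqrt{1-A})$,
where $A\le1/2$. Send a long packet at energy $\epsilon_d$ and let
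$\Omega\to\infty$. The mode $b$ then leaves the detector in the pure
state $(-\sqrt A,\sqrt{1-A})$, so $A=A_{\cal D}$. The transmission
becomes
\[
T=\tau^2(1-A)+\frac{aA}{1+\kappa^2\cos^2\varphi},
\]
which gives equality in Eq.~(\ref{main1}).

For perfect detection we obtain ${\cal V}\ge g/(2\tau^2+2a-g)$. With a
symmetric QD this is $1/7$ at $x=1$, and $0.049$ at the value $x=0.4$
used in Ref.~\cite{khym}. The choice of $\varphi=\pi/2$ in the
definition of ${\cal D}$ affects only a constant. At any other flux,
Eq.~(\ref{AD}) is replaced by $A\ge A_{\cal D}/(1+\kappa+\kappa^2)$,
since $1+\xi^2\le(1+\kappa+\kappa^2)[1+(\xi+\kappa c)^2]$.

For $x>1$ we have not determined the optimal bound, but it is still
true that no detector makes $T$ constant. Write Eq.~(\ref{T}) as
$T=\tau^2+{\rm Re}(\beta{\cal G})$, with
\begin{align*}
{\cal G}(c)&=\int\frac{d\mu(\xi)}{\xi+\kappa c+i},\\
\beta(c)&=2\tau\sqrt a(1-\tau x)c+i(a-\tau^2-a\tau^2c^2).
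\end{align*}
The function ${\cal G}$ is analytic for ${\rm Im}\,c>-1/\kappa$, and
$|{\cal G}|\le1$ for ${\rm Im}\,c\ge0$. If $T$ were constant,
$\beta{\cal G}$ would have a constant real part on the whole real axis.
By Schwarz reflection and Liouville's theorem it would be a polynomial,
so ${\cal G}$ would be rational. Since $\kappa c\,{\cal G}\to1$ as
$c\to i\infty$, we would have $1/{\cal G}=\kappa c+\eta+O(1/c)$. The
Cauchy-Schwarz inequality gives
${\rm Im}(1/{\cal G})\ge\kappa\,{\rm Im}\,c+1$, and hence
${\rm Im}\,\eta\ge1$. Expanding at large real $c$ then yields
$T=(\tau/x)^2(1-{\rm Im}\,\eta)\le0$. This contradicts $T(\pi/2)>0$.

The guaranteed signal in Eq.~(\ref{gap}) belongs to the part of $T$
with period $h/2e$, in line with the robust second harmonic seen in
Ref.~\cite{chang}. Equation~(\ref{T}) also bears on the interpretation.
It states that any charge detector acts on $T$ as a random shift of the
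QD level. The survival of interference is therefore compatible with a
back-action picture~\cite{stern}, contrary to the argument of
Ref.~\cite{khym}. The shift is common to the two directions around the
loop, as suggested qualitatively in Ref.~\cite{chang}.

{\em About the Fermi sea:} Let the leads now have Fermi distributions
$f_L$ and $f_R$. We model the QPC by a stationary stream of independent
electrons. Each is scattered instantaneously by a unitary matrix
$\sigma_0$ or $\sigma_1=\sigma_0e^{-i\Theta}$, according to the charge
of the QD. The collision operator is $\sigma_0e^{-in\Theta}$. Each QPC
electron is used once and traced out, so we may take it to be in a
random eigenstate of $\Theta$. The loop then sees random kicks
$e^{-i\theta_jn}$ at times $t_j$.

For each sequence of kicks the Hamiltonian is quadratic, and the
one-body density matrix evolves with the single-electron
propagator~\cite{kohler}. We split the incoming occupation into
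$f_R\,{\bf 1}+(f_L-f_R)|L\rangle\langle L|$. The first term carries no
mean current. In it the modes $b$ and $b_\perp$ are uncorrelated,
$b_\perp$ bypasses the QD, and $b$ returns the charge it brings. The
second term is a mixture of single-electron problems. Therefore
\begin{equation}
I=\frac eh\int d\epsilon\,(f_L-f_R)\,T(\epsilon,\varphi),
\label{I}
\end{equation}
where $T$ is given by Eq.~(\ref{T}), and $\mu$ is the mean power
spectrum of $\exp(-i\epsilon t+i\sum_{t_j<t}\theta_j)$.

For a symmetrically applied bias, the differential conductance $G$, in
units of $e^2/h$, is the average of $T$ with the normalized positive
weight $-(f_L'+f_R')/2$. It again has the form of Eq.~(\ref{T}). Hence
Eqs.~(\ref{gap}) and (\ref{VA}) hold for $G$ at any temperature and
bias. So does Eq.~(\ref{main1}), if the distinguishability is at least
${\cal D}$ throughout the energy window. For $x\le1$ and $a\ne\tau^2$,
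eliminating $A$ gives a test that contains no detector parameter,
\begin{equation}
G(\pi/2)-\frac{G(0)+G(\pi)}{2}\ \ge\ 
g\,\frac{G(\pi/2)-\tau^2}{a-\tau^2}.
\end{equation}
We do not claim this extension for detectors that retain a memory of
earlier electrons and act back on later ones.

{\em About longer loops and path detectors:} In a loop of finite length
a detector can resolve transit times~\cite{chang}, watch both arms, or
record the direction of motion. To include these cases, consider a ring
of $N\ge3$ sites and a detector with $m$ states. When the electron is
on site $j$, the detector has an arbitrary Hamiltonian $X_j$, which
includes the site energy. Hopping from $j$ to $j+1$ acts on the
detector by an invertible $m\times m$ matrix $J_j$. Charge detectors
have $J_j\propto{\bf 1}$, while a unitary factor in $J_j$ records
passages through that bond. Lead $L$ is attached at site $N$, and lead
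$R$ at any site $r$. The electron has a fixed energy, and the detector
starts in an eigenstate of its free Hamiltonian (any state, if that
vanishes). The total energy is $E$.

The leads contribute flux-independent self-energies $\Sigma_j$ and a
source $\psi_s$. With $z=e^{i\varphi}$, the scattering state satisfies
\[
(E-X_j-\Sigma_j)\psi_j-J_{j-1}\psi_{j-1}-J_j^\dagger\psi_{j+1}
=\delta_{jN}\psi_s ,
\]
where $J_0=J_N$, $\psi_0=z\psi_N$ and $\psi_{N+1}=\psi_1/z$. The
round-trip transfer matrix is $M=M_N\cdots M_1$, with
\[
M_j=\begin{pmatrix}
(J_j^\dagger)^{-1}(E-X_j-\Sigma_j)&-(J_j^\dagger)^{-1}J_{j-1}\\
{\bf 1}&0
\end{pmatrix}.
\]
It is invertible and independent of the flux. Let
$\nu_1,\dots,\nu_{2m}$ be its eigenvalues. Our second result is the
following. {\em Unless $T$ vanishes identically,}
\begin{equation}
{\cal V}\ \ge\ \frac{1}{\cosh\Lambda},\qquad
\Lambda=\sum_{k=1}^{2m}\big|\ln|\nu_k|\big| .
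\label{main2}
\end{equation}
{\em For every $m$ there is a loop and a detector with equality.}

For the proof we continue $T$ to complex $z$, as is done in the
spectral theory of transfer matrices~\cite{molinari}. Propagating
$\Psi=(\psi_1,\psi_0)$ once around the ring gives $\Psi/z=M\Psi+Y$,
with $Y=(-(J_N^\dagger)^{-1}\psi_s,0)$. The transmitted amplitude is a
flux-independent linear function of $\psi_r$~\cite{fisher}, and hence
of $\Psi$. It therefore equals $zC(1-zM)^{-1}Y$ for some constant
matrix $C$. Its squared norm on $|z|=1$ coincides with the rational
function
\begin{equation}
T(z)=z\,Y^\dagger(z-M^\dagger)^{-1}C^\dagger C\,(1-zM)^{-1}Y .
\end{equation}
Because $M$ is invertible, {\em this function vanishes at $z=0$}. It
cannot be a nonzero constant, which already shows that ${\cal V}>0$.
This is where the closure of the loop enters.

The poles of $T(z)$, counted with multiplicity, are among the points
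$1/\nu_k$ and $\nu_k^*$. None lies on the unit circle, where
$0\le T\le1$. For each $k$ with $|\nu_k|\ne1$, let $p_k$ be the member
of the pair that lies inside the circle, and define
\[
B(z)=\prod_k\frac{|p_k|}{p_k}\,\frac{p_k-z}{1-p_k^*z},\qquad
Z(z)=1-\frac{2T(z)}{\max T+\min T},
\]
where the extrema are taken over real $\varphi$. Then
$B(0)=e^{-\Lambda}$ and $Z(0)=1$, and $ZB$ is analytic in the closed
disk. On the circle, $|B|=1$ and $Z$ is real with $|Z|\le{\cal V}$.

What remains is an inequality of Chebyshev-Markov type~\cite{borwein},
which we prove directly. For $0<q<1$ put $F=2qB/(1-q^2B^2)$. On the
circle,
\[
|{\rm Re}\,F|=\frac{2q(1-q^2)|{\rm Re}\,B|}{|1-q^2B^2|^2}
\le{\rm Re}\,\frac{1+q^2B^2}{1-q^2B^2}.
\]
Both $ZF$ and $(1+q^2B^2)/(1-q^2B^2)$ are analytic in the closed disk,
so their averages over $\varphi$ equal their values at $z=0$. Denoting
this average by a bar, we obtain
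\[
\frac{2qe^{-\Lambda}}{1-q^2e^{-2\Lambda}}
=\overline{Z\,{\rm Re}\,F}
\le{\cal V}\,\frac{1+q^2e^{-2\Lambda}}{1-q^2e^{-2\Lambda}} .
\]
Canceling the denominators and letting $q\to1$ proves
Eq.~(\ref{main2}).

For equality, take three sites at zero energy. Two of them carry the
leads, with $\Sigma=-i$, and are joined by a hopping $x$. The third is
coupled equally to both. Without a detector, the determinant of the
$3\times3$ system is proportional to $i+x\cos\varphi$, and
\[
T=\frac{1}{1+x^2\cos^2\varphi}\propto
\frac{1}{\cosh2\theta+\cos2\varphi},\quad \sinh\theta=\frac1x .
\]
The determinant vanishes at $z=1/\nu_k$, so $|\nu_{1,2}|=e^{\pm\theta}$.
Now multiply $J_N$ by ${\rm diag}(e^{i\pi k/m})$, $k=0,\dots,m-1$, and
prepare the detector in the equal superposition. Component $k$ sees the
phase $\varphi+\pi k/m$, and $\Lambda=2m\theta$. Averaging over $k$
keeps every $m$th term of the series
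$\sinh2\theta/(\cosh2\theta+\cos2\varphi)
=\sum_l(-1)^le^{-2|l|\theta}e^{2il\varphi}$, so that
\[
T\propto\frac{1}{\cosh2m\theta-(-1)^m\cos2m\varphi}.
\]
Its visibility is exactly $1/\cosh\Lambda$.

If the norms of all $M_j^{\pm1}$ are at most $e^\gamma$, then
$\Lambda\le2mN\gamma$. Reducing the visibility to $\varepsilon$ thus
requires
\begin{equation}
m\ \ge\ \frac{\ln(1/\varepsilon)}{2N\gamma}
\end{equation}
detector states. The example above, in which $\gamma$ does not depend
on $m$, shows that this logarithmic growth is also sufficient there. In
a two-path interferometer, two states give $\varepsilon=0$.

{\em About the phase rigidity:} Equations~(\ref{T}) and (\ref{I})
contain the flux only through $\cos\varphi$. In the model of
Eq.~(\ref{H}), therefore, $T(-\varphi)=T(\varphi)$ for every detector,
however far from equilibrium. For the QPC stream,
$I(-\varphi)=I(\varphi)$ at every bias. Other models can violate this
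symmetry~\cite{sanchez}, but the asymmetry found in Ref.~\cite{khym}
comes entirely from the approximations made there.

To locate it, take $a=1$ and split $S_{RL}$ into the direct part
$(S_0)_{RL}$ and the part $(S_0b)_Rb_L^*(s-1)$ that visits the QD. The
latter alone contributes $(1-\tau\sin\varphi)^2A_c$ to $T$, where
$A_c=\frac14\int|s-1|^2d\mu$. Far from resonance this is the residual
signal of Ref.~\cite{khym}, obtained by setting the cross term between
the two parts to zero. However, $|s|=1$ implies
${\rm Re}\int(s-1)\,d\mu=-2A_c$ for every detector. The cross term thus
contains $-2\tau(\tau-\sin\varphi)A_c$, which is of the same order and
cancels the part odd in $\varphi$. The qualitative conclusion of Khym
and Kang holds for all charge detectors, but the oscillation that must
survive is the even one in Eq.~(\ref{gap}).

In conclusion, detection in a closed loop obeys lower bounds on the
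visibility. In a short loop, any detector that learns about the charge
of the QD leaves an $h/2e$ oscillation, whose optimal lower bound grows
with the distinguishability and does not depend on the size of the
detector. In a loop of any length, no finite detector removes the
oscillation at a fixed energy, even if it records the path, and the
visibility is at least $1/\cosh\Lambda$.

\end{document}
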